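# Optimal Linear Beamforming with User Scheduling in Massive MIMO: The Sum Rate and the Exact Multiuser Diversity Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest weighted sum rate of linear downlink beamforming in a massive multiple input multiple output (MIMO) network with $M$ antennas per base station (BS) and $K$ user terminals (UTs). The scheduled UTs, their powers and their beams may all be adapted to the Rayleigh fading. This optimization is NP-hard in general. We prove that, for a fixed number of cells and $\log K=o(M)$, its global optimum equals that of a deterministic problem up to $o(M)$. We give a polynomial time algorithm that attains this value and schedules from the channel statistics alone. For a single cell we obtain the limit in closed form, and show that scheduling adds a term of order $M$ only if $K$ is exponential in $M$. Finally, we determine the multiuser diversity gain below this threshold. If the signal to noise ratio (SNR) exceeds 0 dB and $K/M\to\infty$, the optimal sum rate is
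$$Mr_*+(c_*+o(1))\sqrt{M\log(K/M)},$$
with explicit constants $r_*$ and $c_*$.

## I. Introduction

Massive MIMO systems serve many UTs simultaneously with linear beamforming [1]. Their natural benchmark is the best weighted sum rate of any linear scheme, including the choice of which UTs to serve. Computing it is NP-hard in general [2], [3]. Iterative methods reach stationary points [4], and global methods have exponential complexity [5]. The value of this benchmark in a large system is therefore a basic question.

One line of work fixes $M$ and lets $K$ grow. Random beamforming then has the same $M\log\log K$ growth as the sum capacity [6], and zero-forcing (ZF) with user selection is asymptotically optimal [7], [8]. This *multiuser diversity* comes from UTs with unusually strong and nearly orthogonal channels.

A second line lets $M$ and $K$ grow together and uses random matrix theory (RMT). It covers linear receivers [9], [10], and ZF and regularized ZF with optimized parameters and loading [11]–[13]. A recent example is the comparison of sum rate and max-min designs for these precoders in [14]. Such results evaluate particular designs and so give lower bounds on the benchmark. The closest works on scheduling are [15], which studies the gain from selecting one link under channel hardening, and [16], which finds that selection plays a marginal role for ZF when $K=O(M)$. To our knowledge, neither a matching upper bound over all linear schemes nor the size of the scheduling gain has been established for large $M$.

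The obstacle is that the optimal powers and the scheduled set depend on the fading, so RMT does not apply to them. Lakshminarayana, Assaad and Debbah [17] met this obstacle in power minimization with given signal to interference plus noise ratio (SINR) targets; see also [18], [19]. Their idea is to pass to the dual uplink, replace the random optimal powers by powers designed from the channel statistics, and trap the true optimum using the deterministic design. We carry this idea over to sum rate maximization. There is now no unique fixed point to trap, so we compare the true and deterministic objectives at all sparse power vectors at once. Our contributions are the following.

- We identify the global optimum up to $o(M)$ for arbitrary weights and path losses, and attain it in polynomial time (Theorem 1).
- For one cell, we give the limit in closed form (Theorem 2) and show that the condition $\log K=o(M)$ is sharp (Corollary 1).
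- We find the multiuser diversity gain, including its constant (Theorem 3).

Several tools come from elsewhere. The deterministic SINR and the effective bandwidth are due to Tse and Hanly [9], and the rate curve for equal powers appears in [10]. We use pipage rounding [20], concentration of spectral statistics [21], and the Gaussian covariance identity as in [22]. The lower bound in Theorem 3 combines a resolvability estimate of the type in [23] with Frieze's use of concentration to upgrade a weak existence bound [24].

Section II presents the model and the algorithm, and Section III analyzes it. Section IV treats the scheduling gain. Section V evaluates the constants and Section VI concludes. Appendix A lists the known results we use, and Appendices B to F prove the lemmas.

*Notations:* Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf 1_S$ for the indicator vector of $S$, and $\mathrm{KL}$ for relative entropy. Constants $c,C>0$ do not depend on $M$, $K$, the weights or the path losses, and may change from line to line. Limits are taken as $M\to\infty$, and $o(\cdot)$ terms for random quantities hold in probability. "With high probability" (w.h.p.) means with probability tending to one. We put $\ell=\log(KM)$.

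## II. System Model and Algorithm Description

### A. System Model

There are $N$ BSs with $M$ antennas each, and $K$ single antenna UTs in total. UT $k$ is served by BS $i(k)$. The channel from BS $i$ to UT $k$ is
$$\mathbf h_{i,k}=\sqrt{M\sigma_{i,k}}\,\mathbf x_{i,k},$$
where the $\mathbf x_{i,k}\sim\mathcal{CN}(0,\mathbf I/M)$ are independent and $\sigma_{i,k}\in(0,1]$ is the path loss. With beamforming vectors $\mathbf v_k$ and unit noise power, the SINR of UT $k$ is
$$\Lambda^{\rm DL}_k=\frac{|\mathbf h_{i(k),k}^H\mathbf v_k|^2}{1+\sum_{j\ne k}|\mathbf h_{i(j),k}^H\mathbf v_j|^2}.$$
Given weights $w_k\in[0,1]$, the quantity of interest is
$$R^\star=\max\Big\{\sum_kw_k\log(1+\Lambda_k^{\rm DL}):\ \sum_k\|\mathbf v_k\|^2\le P\Big\}.\tag{1}$$
The maximum is taken for each channel realization. It includes scheduling, since $\mathbf v_k=0$ is allowed.

We keep $N$ and $P$ fixed. The weights, path losses and assignments are deterministic and may vary with $M$. Except in Corollary 1, we assume $\log K=o(M)$. Since $\mathbb P(\|\mathbf x_{i,k}\|>2)\le e^{-M}$, the event
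$$\Omega=\{\|\mathbf x_{i,k}\|\le2\text{ for all }i,k\}$$
then holds w.h.p.

### B. Algorithm Design

By uplink-downlink duality [25], [26], an SINR vector is achievable in the downlink with total power $P$ if and only if it is achievable in the dual uplink with total power $P$. The uplink receive filters serve as the beam directions, and the downlink powers solve a linear system.

Give UT $k$ the uplink power $p_k/M$. The minimum mean square error (MMSE) filter maximizes its SINR, which becomes
$$\Lambda_k(\mathbf p)=p_k\sigma_{i,k}\,\mathbf x_{i,k}^H\Big(\mathbf I+\sum_{j\ne k}p_j\sigma_{i,j}\mathbf x_{i,j}\mathbf x_{i,j}^H\Big)^{-1}\mathbf x_{i,k},\qquad i=i(k).$$
Hence $R^\star=\max_{\mathbf p\in\mathcal P}R(\mathbf p)$, where
$$R(\mathbf p)=\sum_kw_k\log(1+\Lambda_k(\mathbf p)),\qquad \mathcal P=\Big\{\mathbf p\ge0:\sum_kp_k\le PM\Big\}.$$

We now define the deterministic counterpart. For $\mathbf p\ge0$, let $m_i(\mathbf p)\in(0,1]$ be the root of
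$$\Psi_i(m):=m+\frac1M\sum_k\frac{p_k\sigma_{i,k}m}{1+p_k\sigma_{i,k}m}=1.\tag{2}$$
The root is unique because $\Psi_i'\ge1$, and it is at least $1/(1+P)$ for $\mathbf p\in\mathcal P$. Set
$$s_k(\mathbf p)=p_k\sigma_{i(k),k}\,m_{i(k)}(\mathbf p),\qquad \bar R(\mathbf p)=\sum_kw_k\log(1+s_k(\mathbf p)),\qquad \bar R^\star=\max_{\mathcal P}\bar R.$$
Maximizing $\bar R$ is still non-convex. However, once the numbers $m_i$ are fixed, the UTs are coupled through only $N+1$ constraints.

---

**Algorithm 1 (Statistical Scheduling and Beamforming, SSBF).** Let $\eta=1/\lceil\sqrt M\rceil$ and $\mathcal U=\{0,\eta,2\eta,\dots,1/\eta\}$.

1. For each $\mathbf m\in\{\eta,2\eta,\dots,1\}^N$, solve the following linear program over probability vectors $\pi_1,\dots,\pi_K$ on $\mathcal U$:
$$\max\ \sum_{k,u}\pi_k(u)\,w_k\log(1+u\sigma_{i(k),k}m_{i(k)})$$
$$\text{s.t.}\quad\sum_{k,u}\pi_k(u)\,u\le PM,\qquad m_i+\frac1M\sum_{k,u}\pi_k(u)\frac{u\sigma_{i,k}m_i}{1+u\sigma_{i,k}m_i}\le1\quad\forall i.$$
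2. Take an optimal vertex of the program with the largest value. Put $\hat p_k=u$ if $\pi_k(u)=1$, and $\hat p_k=0$ if $\pi_k$ is not a point mass.
3. For each channel realization, use the MMSE filters for $\hat{\mathbf p}$ as beam directions, with the downlink powers given by duality.

---

Steps 1 and 2 use only the weights and path losses, and consist of $O(M^{N/2})$ linear programs with $O(KM)$ variables. The resulting downlink weighted sum rate is $R(\hat{\mathbf p})$.

## III. Algorithm Analysis

### A. Asymptotic Optimality of the SSBF Algorithm

We state the result first and then the four lemmas behind it.

**Theorem 1.** *If $\log K=o(M)$, then*
$$R^\star=\bar R^\star+o(M)\qquad\text{and}\qquad R(\hat{\mathbf p})=R^\star-o(M).$$

The first two lemmas concern powers that do not depend on the fading. They are proved in Appendix B.

**Lemma 1.** *Fix $P'$. For every deterministic $\mathbf p\ge0$ with $\sum_kp_k\le P'M$,*
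$$\mathbb E|\Lambda_k(\mathbf p)-s_k(\mathbf p)|^2\le Cp_k^2/M,\qquad \mathbb E|R(\mathbf p)-\bar R(\mathbf p)|\le C\sqrt M.$$

**Lemma 2.** *We have $\hat{\mathbf p}\in\mathcal P$ and $\bar R(\hat{\mathbf p})\ge\bar R^\star-O(\sqrt M\log M)$.*

The true optimizer could spread its power over far more than $M$ UTs. The next lemma reduces it to the class
$$\mathcal S(L,D)=\{\mathbf p\in[0,L]^K:\ \mathbf p\text{ has at most }DM\text{ nonzero entries}\}.$$

**Lemma 3.** *Let $0<\epsilon<L$, $D=P/\epsilon+1$ and $\omega(L)=L^{-1}\log(1+4L)$. On $\Omega$, there is $\mathbf p\in\mathcal P\cap\mathcal S(L,D)$ with*
$$R^\star\le R(\mathbf p)+16\epsilon^2\big(1+\#\{k:p_k=\epsilon\}\big)+\omega(L)\Big(PM-\sum_kp_k\Big).\tag{3}$$

The proof is in Appendix C. On this class we can compare the two objectives uniformly. Write
$$Z(\mathbf p)=R(\mathbf p)-\bar R(\mathbf p),\qquad d(\mathbf p,\mathbf p')^2=\sum_k\big(\sqrt{p_k}-\sqrt{p_k'}\big)^2.$$

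**Lemma 4.** *Fix $L$ and $D$. W.h.p., for all $\mathbf p,\mathbf p'\in\mathcal S(L,D)$,*
$$|Z(\mathbf p)-Z(\mathbf p')|\le C\,d(\mathbf p,\mathbf p')\sqrt\ell+C\sqrt M.$$

The proof is in Appendix D. Taking $\mathbf p'=0$ gives
$$|Z(\mathbf p)|\le C\sqrt{M\ell}\qquad\text{for all }\mathbf p\in\mathcal P\cap\mathcal S(L,D).\tag{4}$$

*Proof of Theorem 1.* Lemmas 1 and 2 give $R^\star\ge R(\hat{\mathbf p})\ge\bar R^\star-o(M)$. Conversely, at most $PM/\epsilon$ entries of a vector in $\mathcal P$ equal $\epsilon$. So (3) and (4) give, w.h.p.,
$$R^\star\le\bar R^\star+(16\epsilon+\omega(L))PM+16\epsilon^2+C\sqrt{M\ell}.$$
Here $C$ depends on $\epsilon$ and $L$, and $\ell=o(M)$. Let $M\to\infty$, and then $\epsilon\to0$ and $L\to\infty$. ∎

### B. Closed Form for a Single Cell

From now on, $N=1$ and $\sigma_{1,k}=w_k=1$. This is the i.i.d. Rayleigh broadcast channel with SNR $P$. We drop the BS index, and define
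$$B(s)=\frac sP+\frac s{1+s},\qquad \varphi(t)=\log\big(1+B^{-1}(t)\big),\qquad r_*=\sup_{s>0}\frac{\log(1+s)}{B(s)}.$$
By (2), every $\mathbf p\in\mathcal P$ satisfies
$$\sum_kB(s_k)=M-\frac mP\Big(PM-\sum_kp_k\Big)\le M.\tag{5}$$

With $u=1+B^{-1}(t)$, we have $\varphi'(t)=(u/P+1/u)^{-1}$. There are two cases.

**Case $P\le1$.** The function $\varphi$ is concave and $r_*=\varphi'(0)=P/(1+P)$. We put $\beta_*=\infty$.

**Case $P>1$.** Now $\varphi''>0$ for $u<\sqrt P$ and $\varphi''<0$ for $u>\sqrt P$. The function $t\varphi'(t)-\varphi(t)$ has derivative $t\varphi''(t)$. It therefore rises from zero and then falls, and it becomes negative because $\varphi(t)/t\to0$. Thus $\varphi(t)/t$ has a unique maximizer $t_*>0$, and
$$\varphi'(t_*)=r_*>\varphi'(0),\qquad\varphi''(t_*)<0.\tag{6}$$
We put $s_*=B^{-1}(t_*)$ and $\beta_*=1/t_*$. The stationarity condition reads
$$P=\frac{u(u\log u-u+1)}{u-1-\log u},\qquad u=1+s_*.\tag{7}$$

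**Theorem 2.** *Let $\log K=o(M)$ and $K/M\to\kappa\in(0,\infty]$. Then, in probability,*
$$\frac{R^\star}M\to\begin{cases}\kappa\,\varphi(1/\kappa),&\kappa<\beta_*,\\ r_*,&\kappa\ge\beta_*.\end{cases}$$
*The limit is attained by serving any fixed set of $n=\min(K,\lfloor\beta_*M\rfloor)$ UTs with equal uplink powers.*

*Proof.* The least concave majorant $\hat\varphi$ of $\varphi$ equals $r_*t$ on $[0,1/\beta_*]$ and $\varphi(t)$ beyond. By (5) and Jensen's inequality,
$$\bar R(\mathbf p)=\sum_k\varphi(B(s_k))\le K\hat\varphi(M/K).$$
If $n$ UTs have $p_k=PM/n$, then (5) gives $B(s_k)=M/n$, so $\bar R=n\varphi(M/n)$. After division by $M$, both expressions tend to the stated limit. Theorem 1 and Lemma 1 finish the proof. ∎

**Corollary 1.** *Let $K/M\to\infty$, with no upper restriction on $K$. Then $R^\star/M\to r_*$ in probability if and only if $\log K=o(M)$.*

*Proof.* Sufficiency is Theorem 2. Suppose that $\log K\ge\alpha M$ along a subsequence, for some $\alpha>0$. By Cramér's theorem, there is $\delta>0$ with $\mathbb P(\|\mathbf x_k\|^2\ge1+2\delta)\ge e^{-\alpha M/2}$ for large $M$. So w.h.p. we can select $M^2$ such UTs by looking only at norms.

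Their directions are independent and uniform. Attach fresh independent norms to these directions to obtain i.i.d. $\mathcal{CN}(0,\mathbf I/M)$ vectors $\mathbf x_k'$. W.h.p. all of them satisfy $\|\mathbf x_k'\|^2\le1+\delta$.

Let $P'=P(1+2\delta)/(1+\delta)$. Any powers $p_k'$ with budget $P'$ for the $\mathbf x'_k$ are reproduced by $p_k=p_k'\|\mathbf x'_k\|^2/\|\mathbf x_k\|^2$, within budget $P$. Theorem 2 then gives $R^\star/M\ge r_*(P')-o(1)$. Finally, $r_*$ is strictly increasing in $P$, since $\log(1+s)/B(s)$ is strictly increasing in $P$ at each $s>0$ and in the limit $s\to0$. ∎

## IV. Impact of User Scheduling on the Sum Rate

We now find the term after $Mr_*$. Assume $P>1$, and set
$$p_*=\frac P{\beta_*},\qquad m_*=\frac{\beta_*s_*}P,\qquad\rho=\frac{\sqrt{\beta_*}\,s_*}{1+s_*}.$$
Then $s_*=p_*m_*$ and $1-m_*=\beta_*s_*/(1+s_*)$. In particular, $\rho^2=(1-m_*)s_*/(1+s_*)<1$.

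**Theorem 3.** *Let $P>1$, $K/M\to\infty$ and $\log K=o(M)$. Then*
$$R^\star=Mr_*+(c_*+o(1))\sqrt{M\log(K/M)},\qquad c_*=\frac{\sqrt2\,m_*(1-m_*)}{(1-\rho^2)^2}.$$
*Both terms are attained with equal uplink powers on the best set of $\lfloor\beta_*M\rfloor$ UTs.*

The proof has three steps. We show that good power vectors are nearly of on-off form, that the rate of an on-off vector is nearly a linear spectral statistic, and then we maximize that statistic over the scheduled set.

### A. Structure of Nearly Optimal Power Allocations

Let $\psi(s)=r_*B(s)-\log(1+s)\ge0$. By (6), $\psi$ vanishes only at $0$ and $s_*$, with $\psi'(0)>0$ and $\psi''(s_*)>0$. By (5), the deterministic loss of $\mathbf p\in\mathcal P$ is
$$\Delta(\mathbf p):=Mr_*-\bar R(\mathbf p)=\sum_k\psi(s_k)+\frac{r_*m}P\Big(PM-\sum_kp_k\Big).\tag{8}$$

**Lemma 5.** *Fix $L>p_*$ and $D$. For $\mathbf p\in\mathcal P\cap\mathcal S(L,D)$, the set $S=\{k:s_k(\mathbf p)>s_*/2\}$ satisfies*
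$$\big||S|-\beta_*M\big|\le C\sqrt{M\Delta(\mathbf p)},\qquad d(\mathbf p,p_*\mathbf 1_S)^2\le C\Delta(\mathbf p).$$

For a set $S$ of $n$ UTs, let $\mathbf X_S$ be the matrix with columns $\mathbf x_k$, $k\in S$. Define
$$\mathbf T_S=(\mathbf I+p_*\mathbf X_S^H\mathbf X_S)^{-1},\qquad t_n=\frac1n\mathbb E\,\mathrm{tr}\,\mathbf T_S,\qquad f_S=n-\frac{\mathrm{tr}\,\mathbf T_S}{t_n}.$$

**Lemma 6.** *Fix $D$. W.h.p., for all $S$ with $1\le|S|\le DM$,*
$$|Z(p_*\mathbf 1_S)-f_S|\le C(\sqrt M+\ell).$$

Lemmas 5 and 6 are proved in Appendix E.

### B. The Best Scheduled Set

**Lemma 7.** *Assume the conditions of Theorem 3, and let $\delta_M\to0$ with $\delta_M\ge1/M$. Then the maximum of $f_S$ over $\big||S|/M-\beta_*\big|\le\delta_M$, and its maximum over $|S|=\lfloor\beta_*M\rfloor$, both equal*
$$(c_*+o(1))\sqrt{M\log(K/M)}.$$

The proof is in Appendix F.

*Proof of Theorem 3.* The assumptions imply $\sqrt M+\ell=o\big(\sqrt{M\log(K/M)}\big)$.

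For the lower bound, let $|S|=\lfloor\beta_*M\rfloor$. Then $p_*\mathbf 1_S\in\mathcal P$ and $\Psi(m_*)\le1$, so $m\ge m_*$. Hence
$$\bar R(p_*\mathbf 1_S)\ge|S|\log(1+s_*)=Mr_*-O(1).$$
Lemmas 6 and 7 give the lower bound.

For the upper bound, choose $L>p_*$ with $\omega(L)\le r_*/(2P(1+P))$. Since $\psi'(0)>0$, we can choose $\epsilon<L$ such that $16\epsilon^2\le\psi(s)/2$ for $s\in[\epsilon/(1+P),\epsilon]$. Take $\mathbf p$ from Lemma 3 and write $\Delta=\Delta(\mathbf p)$. Because $m\in[1/(1+P),1]$, comparing (3) with (8) gives
$$R^\star\le R(\mathbf p)+\tfrac12\Delta+16\epsilon^2=Mr_*-\tfrac12\Delta+Z(\mathbf p)+16\epsilon^2.\tag{9}$$

If $\Delta>C_1\sqrt{M\ell}$ for a large enough constant $C_1$, then (4) and (9) give $R^\star\le Mr_*$. Otherwise, the set $S$ of Lemma 5 satisfies
$$\big||S|/M-\beta_*\big|\le C(\ell/M)^{1/4}\to0.$$
Lemmas 4, 5 and 6 then yield
$$Z(\mathbf p)\le f_S+C\sqrt{\Delta\ell}+C(\sqrt M+\ell).$$
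Since $C\sqrt{\Delta\ell}\le\Delta/2+C^2\ell/2$, (9) becomes
$$R^\star\le Mr_*+f_S+C(\sqrt M+\ell).$$
Lemma 7 completes the proof. ∎

## V. Numerical Results

The table evaluates (7) and the constants of Theorem 3, with rates in nats. These are values of the formulas, not simulations.

| $P$ | $s_*$ | $\beta_*$ | $r_*$ | $c_*$ | $\log(1+P)$ |
|---|---|---|---|---|---|
| 2 | 0.68 | 1.34 | 0.70 | 0.58 | 1.10 |
| 10 | 4.68 | 0.77 | 1.34 | 1.45 | 2.40 |
| 100 | 32.9 | 0.77 | 2.71 | 3.53 | 4.62 |

The last column is the limiting sum capacity per antenna in the same regime. Indeed, the sum capacity is $\max_{\mathcal P}\log\det(\mathbf I+\sum_kp_k\mathbf x_k\mathbf x_k^H)$ [26]. It is at most $M\log(1+P\max_k\|\mathbf x_k\|^2)$, and equal powers attain $M\log(1+P)-o(M)$ when $K/M\to\infty$.

At 10 dB, the best linear scheme thus reaches about 56% of the sum capacity in the limit, for every subexponential number of UTs with $K/M\to\infty$. This contrasts with the optimality of ZF at fixed $M$ [7].

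## VI. Conclusion

We determined the globally optimal weighted sum rate of linear beamforming with scheduling up to $o(M)$, and showed that a design based on channel statistics attains it. For one cell above 0 dB, we also found the exact leading term of the multiuser diversity gain.

Our scheme for attaining that gain searches over all scheduled sets, and we do not know whether a polynomial time scheduler achieves the constant $c_*$. The second order term for $P\le1$ or $K=O(M)$, and the limit for exponentially many UTs, also remain open.

## Appendix A: Some Relevant Results

Let $\gamma$ be the standard Gaussian measure on a Euclidean space, and let $\mathrm{Lip}(h)$ denote the Lipschitz constant of $h$.

**Fact 1** [27]. If a probability measure has density $e^{-V}$ with $\nabla^2V\succeq a\mathbf I$, $a>0$, then for all real $\lambda$,
$$\log\mathbb Ee^{\lambda(h-\mathbb Eh)}\le\lambda^2\mathrm{Lip}(h)^2/(2a).$$
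In particular, for a matrix $\mathbf X$ with i.i.d. $\mathcal{CN}(0,1/M)$ entries and the Frobenius metric,
$$\mathbb P(|h(\mathbf X)-\mathbb Eh|>y)\le2e^{-My^2/\mathrm{Lip}(h)^2}.$$

**Fact 2** [27]. For every probability measure $\mu$,
$$|\mathbb E_\mu h-\mathbb E_\gamma h|\le\mathrm{Lip}(h)\sqrt{2\,\mathrm{KL}(\mu\|\gamma)}.$$

**Fact 3** [22]. Let $g,g'$ be independent with law $\gamma$, and let $g_u=ug+\sqrt{1-u^2}g'$. For smooth $f,h$ with square integrable gradients,
$$\mathrm{Cov}(f(g),h(g))=\int_0^1\mathbb E\langle\nabla f(g_u),\nabla h(g)\rangle\,du.$$

**Fact 4** [28], [29]. Let $\mathbf X$ be $M\times n$ with i.i.d. $\mathcal{CN}(0,1/M)$ entries, and let $n/M\to\beta\in(0,\infty)$. For $p>0$ and $\phi(x)=1/(1+px)$, write
$$\phi(1+\beta+2\sqrt\beta\cos\vartheta)=\frac{a_0}2+\sum_{j\ge1}a_j\cos j\vartheta.$$
Then $\mathrm{tr}\,\phi(\mathbf X^H\mathbf X)$, centered by its mean, converges in law to a Gaussian variable with variance $\frac14\sum_{j\ge1}ja_j^2$.

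## Appendix B: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Fix a BS $i$, drop its index, and put $a_k=p_k\sigma_{i,k}$. Let $\mathbf Q=(\mathbf I+\sum_ka_k\mathbf x_k\mathbf x_k^H)^{-1}$, and let $\mathbf Q_k$ be the same matrix with term $k$ omitted. Set
$$\hat m=\mathrm{tr}\,\mathbf Q/M,\qquad u_k=\mathbf x_k^H\mathbf Q_k\mathbf x_k.$$
Given $\mathbf Q_k$, the variable $u_k$ has mean $\mathrm{tr}\,\mathbf Q_k/M$ and variance $\mathrm{tr}\,\mathbf Q_k^2/M^2\le1/M$. Eigenvalue interlacing gives $0\le\mathrm{tr}\,\mathbf Q_k-\mathrm{tr}\,\mathbf Q\le1$. Hence $\|u_k-\hat m\|_{L^2}\le2/\sqrt M$.

By the Sherman–Morrison formula,
$$1-\hat m=\frac1M\sum_ka_k\mathbf x_k^H\mathbf Q\mathbf x_k=\frac1M\sum_k\frac{a_ku_k}{1+a_ku_k}.$$
Since $s/(1+s)$ is 1-Lipschitz on $[0,\infty)$,
$$|\Psi(\hat m)-1|\le\delta:=\frac1M\sum_ka_k|u_k-\hat m|.$$
As $\Psi'\ge1$, the random value is trapped: $m-\delta\le\hat m\le m+\delta$. Moreover, $\|\delta\|_{L^2}\le2P'/\sqrt M$. Thus $\|u_k-m\|_{L^2}\le2(1+P')/\sqrt M$.

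For the UTs served by this BS, $\Lambda_k=a_ku_k$ and $s_k=a_km$. This proves the first claim. The second follows by summing over $k$, because $\log(1+s)$ is 1-Lipschitz. ∎

*Proof of Lemma 2.* A vertex has at most $K+N+1$ positive coordinates, so at most $N+1$ of the $\pi_k$ are not point masses. Switching off these UTs preserves all constraints and costs at most $(N+1)\log(1+1/\eta)$. The constraints give $\hat{\mathbf p}\in\mathcal P$ and $m_i(\hat{\mathbf p})\ge m_i$. So $\bar R(\hat{\mathbf p})$ is at least the best program value minus this cost.

It remains to exhibit a good feasible point. Start from a maximizer $\mathbf p$ of $\bar R$, with $M$ large enough that $\eta\le1/(1+P)$, and make three changes.

1. Round each $m_i(\mathbf p)$ down to the grid. The objective loses at most $\eta PM$.
2. Set to zero the powers above $1/\eta$. The loss is at most $PM\eta\log(1+1/\eta)$.
3. Replace each remaining $p_k$ by the distribution with mean $p_k$ on its two neighbors in $\mathcal U$. Its variance is at most $\eta p_k$, and each objective term has second derivative at least $-1$ in $u$. The loss is at most $\eta PM/2$.

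The first two changes preserve the constraints by monotonicity. The third preserves them by concavity of $s/(1+s)$. The total loss is $O(\sqrt M\log M)$. ∎

## Appendix C: Proof of Lemma 3

Start with a maximizer of $R$ and switch off every UT with $p_k>L$. On $\Omega$, such a UT had rate at most $\log(1+4p_k)\le\omega(L)p_k$. The other SINRs do not decrease. The next step preserves total power, so the last term of (3) covers this loss.

Let $E$ be the set of UTs with $0<p_k<\epsilon$ at this point, and define
$$\Phi(\mathbf p)=R(\mathbf p)+16\sum_{k\in E}p_k^2.$$
For distinct $j,k\in E$, consider the line on which $p_j$ increases by $t$ and $p_k$ decreases by $t$. We claim that $\Phi$ is convex on this line while the powers stay nonnegative.

For a UT other than $j$ and $k$, the SINR has the form $\mathbf a^H\mathbf C(t)^{-1}\mathbf a$, with $\mathbf C(t)$ positive definite and affine in $t$. If $\mathbf a\neq0$, its reciprocal is
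$$\min\{\mathbf v^H\mathbf C(t)\mathbf v:\mathbf a^H\mathbf v=1\},$$
which is positive and concave. The SINR is therefore log-convex, and so is one plus the SINR. Hence the rate is convex.

For UT $j$ or $k$, the rate is $\log\det\mathbf C_1(t)-\log\det\mathbf C_2(t)$. Here $\mathbf C_1\succeq\mathbf I$ is the received covariance at its BS $i$, and $\mathbf C_2$ omits the UT's own term. The function $-\log\det\mathbf C_2(t)$ is convex. The slope of $\mathbf C_1$ is
$$\mathbf G=\sigma_{i,j}\mathbf x_{i,j}\mathbf x_{i,j}^H-\sigma_{i,k}\mathbf x_{i,k}\mathbf x_{i,k}^H,$$
so on $\Omega$,
$$(\log\det\mathbf C_1)''=-\mathrm{tr}\big[(\mathbf C_1^{-1}\mathbf G)^2\big]\ge-\|\mathbf G\|_F^2\ge-32.$$
Thus $R''\ge-64$, while the quadratic part of $\Phi$ has second derivative $64$. This proves the claim.

Whenever two powers lie in $(0,\epsilon)$, we can therefore move one of them to $0$ or $\epsilon$, keeping both in $[0,\epsilon]$, without decreasing $\Phi$. Repeat until at most one power lies in $(0,\epsilon)$. The final vector has at most $PM/\epsilon+1$ nonzero entries, and the quadratic part of $\Phi$ is at most the middle term of (3). ∎

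## Appendix D: Proof of Lemma 4

**Derivative bounds.** For a matrix $\mathbf A$ with $M$ rows, let $\mathbf T=(\mathbf I+\mathbf A^H\mathbf A)^{-1}$. Then $\|\mathbf T\|\le1$, $\|\mathbf A\mathbf T\|\le1/2$ and $0\preceq\mathbf A\mathbf T\mathbf A^H\preceq\mathbf I$. Differentiation gives
$$d\mathbf T=-\mathbf T(d\mathbf A^H\mathbf A+\mathbf A^Hd\mathbf A)\mathbf T,$$
$$d(\mathbf A\mathbf T)=(\mathbf I-\mathbf A\mathbf T\mathbf A^H)\,d\mathbf A\,\mathbf T-\mathbf A\mathbf T\,d\mathbf A^H\mathbf A\mathbf T.$$
Consequently, in the Frobenius norm,
$$\mathbf A\mapsto\mathbf T\text{ is 1-Lipschitz},\qquad\mathbf A\mapsto\mathbf A\mathbf T\text{ is 2-Lipschitz}.\tag{10}$$

Fix BS $i$, and let $\mathbf A=\mathbf X_i\,\mathrm{diag}(\mathbf a)$, where $\mathbf X_i$ has columns $\mathbf x_{i,k}$ and $a_k=\sqrt{p_k\sigma_{i,k}}$. By the Schur complement formula, $1+\Lambda_k=1/T_{kk}$ when $i(k)=i$. The contribution of this cell to $R$ is thus $-\sum_{i(k)=i}w_k\log T_{kk}$. Its gradient in $\mathbf A$ is
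$$\mathbf G(\mathbf A)=2\mathbf A\mathbf T\mathbf W\mathbf T,\qquad\mathbf W=\mathrm{diag}\big(w_k1_{\{i(k)=i\}}/T_{kk}\big).$$
On the convex set where all columns of $\mathbf A$ have norm at most $2\sqrt L$, we have $T_{kk}\ge1/(1+4L)$. By (10), $\mathbf G$ is $C$-Lipschitz there in the Frobenius norm. Also $\|\mathbf G\|\le C$, and so $\|\mathbf G\|_F\le C\sqrt M$.

The gradient in $\mathbf X_i$ is $\mathbf G(\mathbf A)\,\mathrm{diag}(\mathbf a)$. For two power vectors in $[0,L]^K$, we have $\|\mathbf A-\mathbf A'\|_F\le2\|\mathbf a-\mathbf a'\|$ on $\Omega$. Therefore
$$\begin{aligned}\|\mathbf G(\mathbf A)\mathrm{diag}(\mathbf a)-\mathbf G(\mathbf A')\mathrm{diag}(\mathbf a')\|_F&\le\sqrt L\,\|\mathbf G(\mathbf A)-\mathbf G(\mathbf A')\|_F+\|\mathbf G(\mathbf A')\|\,\|\mathbf a-\mathbf a'\|\\&\le C\,d(\mathbf p,\mathbf p').\end{aligned}$$
No bound on the spectral norm of $\mathbf X_i$ is used.

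**Concentration.** Define $\tilde R(\mathbf p)$ by projecting each $\mathbf x_{i,k}$ onto the ball of radius 2 before evaluating $R(\mathbf p)$. This projection is 1-Lipschitz. Summing over cells, we see that $\tilde R(\mathbf p)-\tilde R(\mathbf p')$ is a $Cd(\mathbf p,\mathbf p')$-Lipschitz function of the channels. Put $\tilde Z=\tilde R-\mathbb E\tilde R$. Fact 1 gives
$$\mathbb P\Big(|\tilde Z(\mathbf p)-\tilde Z(\mathbf p')|>C_2\,d(\mathbf p,\mathbf p')\sqrt\ell\Big)\le2e^{-cC_2^2M\ell}.$$

Consider the vectors in $\mathcal S(L,D)$ for which every $\sqrt{p_k}$ is a multiple of $M^{-2}$. There are at most $e^{CM\ell}$ of them. For large $C_2$, the increment bound therefore holds w.h.p. for all pairs of these vectors.

Rounding down onto this grid moves a vector by $O(M^{-3/2})$ in the metric $d$. Since $\|\mathbf G\|_F\le C\sqrt M$, it changes $\tilde R$ and $\mathbb E\tilde R$ by $O(1/M)$. The increment bound thus extends to all of $\mathcal S(L,D)$ with an extra $O(1)$.

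**Recentering.** For fixed $\mathbf p\in\mathcal S(L,D)$, we have $\tilde R(\mathbf p)=R(\mathbf p)$ except with probability $NDMe^{-M}$. Both $\tilde R(\mathbf p)$ and $\bar R(\mathbf p)$ lie in $[0,CM]$. Lemma 1 with $P'=LD$ then gives
$$|\mathbb E\tilde R(\mathbf p)-\bar R(\mathbf p)|\le C\sqrt M.$$
Since $\tilde R=R$ for all $\mathbf p$ on $\Omega$, the lemma follows. ∎

## Appendix E: Proofs of Lemmas 5 and 6

*Proof of Lemma 5.* The properties of $\psi$ and compactness give $\psi(s)\ge cs$ on $[0,s_*/2]$ and $\psi(s)\ge c(s-s_*)^2$ on $[s_*/2,L]$. By (8),
$$\sum_{k\notin S}s_k+\sum_{k\in S}(s_k-s_*)^2+\Big(PM-\sum_kp_k\Big)\le C\Delta.\tag{11}$$
Also $|S|\le DM$ and $\Delta\le Mr_*$. Hence, for each fixed Lipschitz function $h$ with $h(0)=0$, the Cauchy–Schwarz inequality gives
$$\sum_kh(s_k)=|S|\,h(s_*)+O(\sqrt{M\Delta}).$$
Taking $h=B$, and using (5) and (11), gives $|S|=\beta_*M+O(\sqrt{M\Delta})$. Taking $h(s)=s/(1+s)$, and using (2), then gives $m=m_*+O(\sqrt{\Delta/M})$.

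Finally, $p_k=s_k/m$ and $p_*=s_*/m_*$. Therefore
$$d(\mathbf p,p_*\mathbf 1_S)^2\le\sum_{k\notin S}p_k+\frac1{p_*}\sum_{k\in S}(p_k-p_*)^2\le C\Delta+C|S|(m-m_*)^2\le C\Delta.\qquad∎$$

*Proof of Lemma 6.* Let $|S|=n$, write $\mathbf T=\mathbf T_S$, and let $s_{(n)}$ be the common deterministic SINR under $p_*\mathbf 1_S$. We have $T_{kk}=1/(1+\Lambda_k)$, and $\mathbb ET_{kk}=t_n$ by symmetry. Lemma 1 gives
$$\mathrm{Var}\,T_{kk}\le\frac CM,\qquad\Big|t_n-\frac1{1+s_{(n)}}\Big|\le\frac C{\sqrt M}.\tag{12}$$
Since $\mathbb E\Lambda_k\le p_*$, Jensen's inequality gives $t_n\ge1/(1+p_*)$. On $\Omega$, we also have $T_{kk}\ge1/(1+4p_*)$.

Set $V_S^2=\sum_{k\in S}(T_{kk}-t_n)^2$. Taylor expansion of $-\log T_{kk}$ around $t_n$ yields, on $\Omega$,
$$R(p_*\mathbf 1_S)=-n\log t_n+f_S+O(V_S^2).$$
By (12), $-n\log t_n=\bar R(p_*\mathbf 1_S)+O(\sqrt M)$ and $\mathbb EV_S\le C$. By (10), $V_S$ is $\sqrt{p_*}$-Lipschitz in $\mathbf X_S$. Fact 1 and a union bound over at most $(K+1)^{DM}$ sets show that w.h.p. every $V_S$ is at most $C\sqrt\ell$. ∎

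## Appendix F: Proof of Lemma 7

### Part I: Variance and exponential moments

Let $|S|=n$ with $n/M\to\beta_*$. The estimates below hold along every such sequence, and hence uniformly over the sizes allowed in the lemma.

Write $\sqrt{2M}\,\mathbf X_S$ in real coordinates as $g=(g_1,\dots,g_n)$, where each $g_k$ has the standard Gaussian law $\gamma$ on $\mathbb R^{2M}$. Then $f_S=f(g)$ is centered and symmetric in $g_1,\dots,g_n$. Its gradient in $\mathbf A=\sqrt{p_*}\mathbf X_S$ is $2\mathbf A\mathbf T^2/t_n$. By (10) and the scaling of $g$, there is a constant $C_0$ such that, everywhere,
$$\|\nabla f\|\le C_0,\qquad\|\nabla^2f\|\le C_0/M.\tag{13}$$

To compute the variance, put $b=(1+s_*)/m_*$. The identity $1/m_*=1+\beta_*p_*/(1+s_*)$ gives
$$b\rho=p_*\sqrt{\beta_*},\qquad b(1+\rho^2)=1+p_*(1+\beta_*).$$
The Poisson kernel expansion then shows that
$$\frac1{1+p_*(1+\beta_*+2\sqrt{\beta_*}\cos\vartheta)}=\frac{1+2\sum_{j\ge1}(-\rho)^j\cos j\vartheta}{b(1-\rho^2)}.$$
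By (12), $t_n\to1/(1+s_*)$. By (13) and Fact 1, $f^2$ is uniformly integrable. Fact 4 therefore gives
$$\mathrm{Var}f\to\nu^2:=\frac{(1+s_*)^2\sum_{j\ge1}j\rho^{2j}}{b^2(1-\rho^2)^2}=\frac{m_*^2\rho^2}{(1-\rho^2)^4}.$$
Since $\sqrt{\beta_*}\rho=1-m_*$, we have $\nu\sqrt{2\beta_*}=c_*$.

For $\theta>0$, let $\chi(\theta)=\log\mathbb Ee^{\theta f}$. Let $\mu_\theta$ have density $q=e^{\theta f-\chi(\theta)}$ with respect to $\gamma^n$. Define
$$\tau(g)=\int_0^1\big\langle\nabla f(g),\mathbb E_{g'}\nabla f(g_u)\big\rangle\,du.$$
Fact 3, applied with $h=f$ and $h=e^{\theta f}$, gives
$$\mathbb E\tau=\mathrm{Var}f,\qquad\chi'(\theta)=\theta\,\mathbb E_{\mu_\theta}\tau.$$
By (13), $|\tau|\le C_0^2$ and $\mathrm{Lip}(\tau)\le2C_0^2/M$. As $\chi\ge0$, it follows that
$$\mathrm{KL}(\mu_\theta\|\gamma^n)=\theta\chi'(\theta)-\chi(\theta)\le C_0^2\theta^2.$$
Fact 2 now gives $\mathbb E_{\mu_\theta}\tau=\mathrm{Var}f+O(\theta/M)$. Thus, for $\theta=o(M)$,
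$$\chi'(\theta)\sim\nu^2\theta,\qquad\chi(\theta)\sim\frac{\nu^2\theta^2}2,\qquad\mathrm{KL}(\mu_\theta\|\gamma^n)\sim\frac{\nu^2\theta^2}2,\tag{14}$$
where $\sim$ means that the ratio tends to one.

### Part II: Upper bound

Fix $\zeta>0$, and let $y=(1+\zeta)\nu\sqrt{2\beta_*M\log(K/M)}$. Then $y=o(M)$. The Chernoff bound with $\theta=y/\nu^2$, together with (14), gives
$$\mathbb P(f_S>y)\le\exp\Big(-\big((1+\zeta)^2-o(1)\big)\beta_*M\log(K/M)\Big).$$
Since $\binom Kn\le(eK/n)^n$ and $K/M\to\infty$, the number of allowed sets is at most
$$\exp\big((1+o(1))\beta_*M\log(K/M)\big).$$
A union bound proves the upper bound, as $\zeta$ is arbitrary.

### Part III: Lower bound

Let $n=\lfloor\beta_*M\rfloor$ and $J=\lfloor K/n\rfloor\to\infty$. Form $n$ disjoint groups of $J$ UTs, with Gaussian vectors $g_{k,j}$. For $\mathbf j\in\{1,\dots,J\}^n$, put $g_{\mathbf j}=(g_{1,j_1},\dots,g_{n,j_n})$, and let
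$$F=\max_{\mathbf j}f(g_{\mathbf j}).$$
By (13), $F$ is $C_0$-Lipschitz, so $F-\mathbb EF$ is bounded in probability. It suffices to bound $\mathbb EF$ from below.

Fix $\zeta\in(0,1)$ and set $\theta=(1-\zeta)\sqrt{2n\log J}/\nu$, which is $o(M)$. By (14), for large $M$,
$$\mathrm{KL}(\mu_\theta\|\gamma^n)\le n\log J.\tag{15}$$

Let $\mathbb P_0$ be the true law of all the $g_{k,j}$. Define a planted law $\mathbb P_1$ by choosing $\mathbf j^*$ uniformly, drawing $g_{\mathbf j^*}$ from $\mu_\theta$, and drawing all other vectors independently from $\gamma$. Then
$$\mathbb E_1F\ge\mathbb E_{\mu_\theta}f=\chi'(\theta),\qquad\frac{d\mathbb P_1}{d\mathbb P_0}=J^{-n}\sum_{\mathbf j}q(g_{\mathbf j}).$$
We show that $\mathrm{KL}(\mathbb P_1\|\mathbb P_0)=o(n\log J)$.

For $U\subseteq\{1,\dots,n\}$, let $q_U$ be the density, with respect to $\gamma^{|U|}$, of the marginal of $\mu_\theta$ on the coordinates in $U$. Condition on $\mathbf j^*$ and $g_{\mathbf j^*}$. If $\mathbf j$ agrees with $\mathbf j^*$ exactly on $U$, then $q(g_{\mathbf j})$ has conditional mean $q_U$, evaluated at the planted vectors. There are at most $J^{n-|U|}$ such $\mathbf j$. Jensen's inequality gives
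$$\begin{aligned}\mathrm{KL}(\mathbb P_1\|\mathbb P_0)&\le\mathbb E_{\mu_\theta}\log\sum_UJ^{-|U|}q_U\\&\le n\log2+\mathbb E_{\mu_\theta}\max_U\big(\log q_U-|U|\log J\big).\end{aligned}\tag{16}$$

We first bound the means. By symmetry, $\mathbb E_{\mu_\theta}\log q_U$ depends only on $k=|U|$; call it $D_k$. The increment $D_k-D_{k-1}$ is the expected relative entropy, with respect to $\gamma$, of the conditional law of one vector given $k-1$ others. By convexity of relative entropy, these increments are nondecreasing. Since $D_0=0$, (15) gives
$$D_k\le\frac knD_n\le k\log J.\tag{17}$$

We next bound the fluctuations. Each $\log q_U$ is $C_0\theta$-Lipschitz, being the logarithm of an average of exponentials of $C_0\theta$-Lipschitz functions. By (13) and $\theta=o(M)$, Fact 1 applies to $\mu_\theta$ with $a=1/2$. The usual exponential moment bound for a maximum of $2^n$ variables gives
$$\mathbb E_{\mu_\theta}\max_U\big(\log q_U-D_{|U|}\big)\le C\theta\sqrt n.$$
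Combining this with (16) and (17), we obtain
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le n\log2+C\theta\sqrt n=O\big(n\sqrt{\log J}\big).$$

Fact 2 and (14) now yield
$$\mathbb E_0F\ge\chi'(\theta)-C\sqrt n\,(\log J)^{1/4}=(1-\zeta-o(1))\,\nu\sqrt{2n\log J}.$$
Finally, $n\log J\sim\beta_*M\log(K/M)$ and $\nu\sqrt{2\beta_*}=c_*$. Letting $\zeta\to0$ completes the proof. ∎
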